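\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Open Question}

\newcommand\R{\mathbb{R}}
\newcommand\B{\mathbb{B}}
\newcommand\Sph{\mathbb{S}}
\newcommand\Prob{\mathbb{P}}
\newcommand\BM{\mathcal{BM}}
\newcommand\dbm{d_{BM}}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\begin{document}

\title{Isometric embeddings between and into Banach--Mazur compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every Banach--Mazur compactum embeds isometrically into the Banach--Mazur compacta of all sufficiently high dimensions. For $n$-dimensional normed spaces, any dimension $m\geq Cn^3\log n$ suffices, and for general convex bodies the same holds with a higher power of the logarithm. Such embeddings were previously available only for planar symmetric bodies. Our embedding sends a body $K$ to the set of affine maps from a fixed random polytope into $K$. We further show that the $n$-dimensional symmetric compactum contains $(1+\eps)$-equilateral sets of the optimal size $\exp(c_n\eps^{-(n-1)/2})$, which settles a problem raised by Grundbacher and Kobos. It also contains a rescaled copy of every compact metric space of upper box dimension less than $\frac{n-1}{2}$, and this threshold is sharp. Finally, every $N$-point metric space of bounded diameter embeds, without rescaling, in the optimal dimension $O(\log N)$.
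\end{abstract}

\section{Introduction and Results}

This paper concerns the exact metric structure of the Banach--Mazur compacta. We ask which metric spaces they contain isometrically and, above all, whether they contain one another.

Let us first fix the terminology. A \emph{convex body} in $\R^n$ is a compact convex set with non-empty interior. The \emph{Banach--Mazur distance} $\dbm(K,L)$ of two convex bodies is the least $d\geq 1$ such that
\[
    K\subseteq A(L)\subseteq x+d(K-x)
\]
for some affine bijection $A$ and some $x\in K$. For the unit balls of two normed spaces, it equals the minimum of $\|T\|\,\|T^{-1}\|$ over all isomorphisms $T$ between them. The \emph{Banach--Mazur compactum} $\BM^n$ consists of the affine classes of convex bodies in $\R^n$, and $\BM_s^n\subseteq\BM^n$ consists of the classes of centrally symmetric bodies. Both carry the metric $\log\dbm$. A subset is \emph{$r$-equilateral} if $\dbm(K,L)=r$ for any two of its distinct elements. The letters $C,c,\alpha$ in the statements below denote positive absolute constants.

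The approximate shape of the compacta is well understood; see \cite{tomczak} and the recent survey \cite{lassakszarek}. John's theorem gives $\dbm(K,L)\leq n$ on $\BM_s^n$, and Gluskin \cite{gluskin} showed that this order is attained. Bizeul and Klartag \cite{bizeulklartag} proved that
\begin{equation}
\label{eq:bk}
    \dbm(K,L)\leq Cn(\log n)^{\alpha}\quad\text{for all }K,L\in\BM^n,\ n\geq2.
\end{equation}
By a theorem of Bronstein \cite{bronstein}, for $n\geq2$ and $\eps\in(0,1]$ a subset of $\BM_s^n$ with mutual Banach--Mazur distances at least $1+\eps$ has at most
\begin{equation}
\label{eq:bronstein}
    \exp\left(b_n\,\eps^{-\frac{n-1}{2}}\right)
\end{equation}
elements, where $b_n$ depends only on $n$. For fixed $\eps$ and $n\to\infty$, the largest size of such a set lies between $\exp(\exp(c_\eps n))$ and $\exp(\exp(C_\eps n))$; see Pisier \cite{pisier} and Litvak, Rudelson and Tomczak-Jaegermann \cite{lrt}.

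Much less is known at the isometric level, since an exact lower bound for a distance has to rule out every affine map without any loss. Arias and Kovalchuk \cite{ariaskovalchuk} described geodesics in $\BM_s^n$, and Kobos and Swanepoel \cite{kobosswanepoel} found arbitrarily large equilateral sets in $\BM_s^2$. Recently, Grundbacher and Kobos \cite{gk} used cones to embed $\BM_s^2$ isometrically into $\BM^3$, which appears to be the first non-trivial embedding between compacta of different dimensions. They also embedded $\BM_s^2\setminus\{\ell_1^2\}$ locally into every $\BM_s^m$ with $m\geq3$. Their arguments require the distances involved to be bounded by a small constant. We are not aware of any earlier embedding of $\BM^2$, or of $\BM_s^n$ with $n\geq3$, into a compactum of higher dimension.

Our main result provides such embeddings for all compacta.

\begin{theorem}
\label{thm:main}
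Let $n\geq2$.
\begin{enumerate}[(i)]
\item $\BM_s^n$ embeds isometrically into $\BM_s^m$ for every $m\geq Cn^3\log n$.
\item $\BM^n$ embeds isometrically into $\BM^m$ for every $m\geq Cn^3(\log n)^{\alpha}$.
\end{enumerate}
\end{theorem}

Both parts come from one construction. They follow from the next theorem by taking $D=n$ in the symmetric case and the bound \eqref{eq:bk} in general.

\begin{theorem}
\label{thm:phi}
Let $n\geq2$, $D\geq2$, and $m\geq Cn(n^2+D^2\log D)$. There is a map $\Phi\colon\BM^n\to\BM^m$, taking symmetric bodies to symmetric bodies and polytopes to polytopes, such that
\[
    \min\{\dbm(K,L),D\}\leq\dbm(\Phi(K),\Phi(L))\leq\dbm(K,L)
\]
for all $K,L\in\BM^n$.
\end{theorem}

Up to a cube factor that adjusts the dimension, $\Phi(K)$ is the set of affine maps from a fixed random polytope into $K$. In the language of normed spaces, this gives a single finite-dimensional space $V$ whose injective tensor products satisfy
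\[
    \dbm(V\otimes_\eps X,V\otimes_\eps Y)=\dbm(X,Y)
\]
for all $n$-dimensional spaces $X$ and $Y$. The proof occupies Sections~\ref{sec:config} and~\ref{sec:maps}. It combines a dual form of the projection method of \cite{gk,kobosvarivoda} with the randomness that underlies Gluskin's spaces \cite{gluskin} and Szarek's spaces with few operators \cite{szarek}. The random estimates are only approximate. The point of the argument is that they are used solely to show that certain constraints are inactive, so no error reaches the distance.

In Section~\ref{sec:smooth} we keep the dimension fixed. Let $\mathcal H^q$ be the set of $C^2$ functions on $\R^q$ that vanish outside $[0,1]^q$ and whose second order partial derivatives are at most $1$ in absolute value.

\begin{theorem}
\label{thm:smooth}
For every $n\geq2$, there are $c_n>0$ and bodies $K_f\in\BM_s^n$, indexed by $f\in\mathcal H^{n-1}$, such that
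\[
    \log\dbm(K_f,K_g)=c_n\|f-g\|_\infty\quad\text{for all }f,g\in\mathcal H^{n-1}.
\]
\end{theorem}

The paper \cite{gk} ends with the problem of whether equilateral sets can be as large as \eqref{eq:bronstein} allows. This was known for $n=2$ from \cite{kobosswanepoel}, while for $n\geq3$ the construction in \cite{gk} reaches only $\exp(c\eps^{-1/2})$. Theorem~\ref{thm:smooth} gives a positive answer in every dimension.

\begin{corollary}
\label{cor:equilateral}
For every $n\geq2$, there is $a_n>0$ such that $\BM_s^n$ contains a $(1+\eps)$-equilateral set with at least $\exp(a_n\eps^{-(n-1)/2})$ elements for all sufficiently small $\eps>0$.
\end{corollary}

The same exponent governs the embeddability of general compact spaces. The \emph{upper box dimension} of a compact metric space is $\limsup_{\eps\to0}\log N(\eps)/\log\frac1\eps$, where $N(\eps)$ is the least size of an $\eps$-net.

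\begin{theorem}
\label{thm:box}
Let $n\geq2$.
\begin{enumerate}[(i)]
\item If a compact metric space $(M,\rho)$ has upper box dimension less than $\frac{n-1}{2}$, then $(M,\lambda\rho)$ embeds isometrically into $\BM_s^n$ for all sufficiently small $\lambda>0$.
\item For every $s>\frac{n-1}{2}$, there is a compact metric space $(M,\rho)$ of upper box dimension at most $s$ such that $(M,\lambda\rho)$ embeds isometrically into $\BM_s^n$ for no $\lambda>0$.
\end{enumerate}
\end{theorem}

For example, $\BM_s^2$ contains a rescaled copy of every finite metric space, and $\BM_s^{2k+2}$ contains a rescaled copy of every closed $k$-dimensional Riemannian manifold with its geodesic distance.

In Section~\ref{sec:weights} we let the dimension grow and prescribe large distances.

\begin{theorem}
\label{thm:cube}
Let $r\geq2$, $N\geq1$, and $n\geq Cr\log(rN)$. Then the cube $[0,\log r]^N$ with the maximum metric embeds isometrically into $\BM_s^n$.
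\end{theorem}

\begin{corollary}
\label{cor:finite}
Let $r\geq2$.
\begin{enumerate}[(i)]
\item Every $N$-point metric space of diameter at most $\log r$ embeds isometrically into $\BM_s^n$ for all $n\geq Cr\log(rN)$.
\item If $r\leq cn/\log n$, then $\BM_s^n$ contains an $r$-equilateral set with at least $\exp(\exp(cn/r))$ elements.
\end{enumerate}
For fixed $r$, both statements are optimal up to the constants.
\end{corollary}

Families of the size in (ii) with mutual distances \emph{at least} $r$ follow from \cite{lrt}, as noted in \cite{pisier}. The new feature is that all distances are exactly $r$. The analog of the embeddability in (i) for the Gromov--Hausdorff space is due to Iliadis, Ivanov and Tuzhilin \cite{iit}.

Throughout, vectors are indexed by superscripts and coordinates by subscripts. We write $|\cdot|$ for the Euclidean norm, $\B_2^k$ and $\Sph^{k-1}$ for its unit ball and sphere, $e^1,\ldots,e^k$ for the standard basis, $K^\circ$ for the polar of $K$, and $\|\cdot\|_Z$ for the norm with unit ball $Z$. Two standard facts are used repeatedly. Every subset of the unit ball of a $p$-dimensional normed space contains an $\eps$-net of size at most $(1+2/\eps)^p$. Moreover, if $z$ is uniformly distributed on $\Sph^{k-1}$ and $|v|\leq1$, then by \cite[Lemma~2.2]{ball},
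\begin{equation}
\label{eq:cap}
    \Prob(|\ip{z}{v}|>t)\leq2e^{-kt^2/2}\quad\text{for all }t>0.
\end{equation}

\section{Point Configurations With Few Affine Maps}
\label{sec:config}

This section contains the probabilistic part of the proof of Theorem~\ref{thm:phi}. We construct a configuration of points such that, for any low-dimensional space of affine maps, some point $z^i$ is almost orthogonal to the images of all the other points under all these maps. As in \cite{gluskin,szarek}, the proof is a union bound over a net of operators.

\begin{lemma}
\label{lem:config}
There is an absolute constant $C_0$ with the following property. Let $\eta\in(0,1]$, and let $k,r\geq1$ be integers with $k\geq C_0r$ and $k\eta^2\geq C_0\log k$. Then there are points $z^0=0$ and $z^1,\ldots,z^N\in\Sph^{k-1}$, with $z^j=e^j$ for $1\leq j\leq k$, such that the following holds for $Z=\conv\{\pm z^1,\ldots,\pm z^N\}$.
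\begin{enumerate}[(i)]
\item $|\ip{z^i}{z^j}|\leq\eta$ whenever $i\neq j$.
\item For every linear space $\mathcal V$ of affine maps $\R^k\to\R^k$ with $\dim\mathcal V\leq r$, there is an index $i\geq1$ such that
\[
    |\ip{R(z^j)}{z^i}|\leq\eta\,\|R(z^j)\|_Z+k^{-2}\max_{0\leq l\leq N}\|R(z^l)\|_Z
\]
for all $R\in\mathcal V$ and all $j\in\{0,\ldots,N\}\setminus\{i\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the choice of $C_0$, we may assume that $k$ is large and $r\leq k/100$. Put $\mu=\eta/3$, $N=k^4$, and $p=k^{-20}$. Choose $z^{k+1},\ldots,z^N$ independently and uniformly from $\Sph^{k-1}$.

Let $z$ be one of these random vectors. Fix a vector $v\in\B_2^k$ and a subspace $F$ of dimension at most $r$, with orthogonal projection $P_F$. If $C_0$ is large enough, then
\begin{equation}
\label{eq:small}
    \Prob(|\ip{z}{v}|>\mu)\leq p
    \quad\text{and}\quad
    \Prob\left(|P_Fz|^2>\tfrac12\right)\leq2\cdot5^re^{-k/16}\leq p.
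\end{equation}
The first estimate follows from \eqref{eq:cap}. For the second, take a $\frac12$-net in the unit sphere of $F$ with at most $5^r$ elements. If $|P_Fz|^2>\frac12$, then $\ip{z}{u}>1/\sqrt8$ for some $u$ in the net, so \eqref{eq:cap} applies again. In particular, with probability at least $1-N^2p>\frac12$,
\begin{equation}
\label{eq:coherence}
    |\ip{z^i}{z^j}|\leq\mu\quad\text{for all }i\neq j.
\end{equation}

Fix a $k^{-4}$-net in $\B_2^k$ of size at most $(3k^4)^k$. Let $\mathcal N$ be the set of affine maps whose values at $z^0,\ldots,z^k$ lie in this net. It has at most $k^{10k^2}$ elements, so there are at most $k^{k^3}$ tuples $\mathbf R=(R_1,\ldots,R_r)\in\mathcal N^r$. For such a tuple, let $Q_j$ be the orthogonal projection onto the orthogonal complement of the span of $R_1(z^j),\ldots,R_r(z^j)$. Call an index $i>k$ \emph{bad} for $\mathbf R$ if there are indices $j,l\neq i$, called its \emph{witnesses}, such that
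\begin{equation}
\label{eq:bad}
    |Q_jz^i|^2<\tfrac12\quad\text{or}\quad|\ip{Q_jz^l}{z^i}|>\mu.
\end{equation}

Suppose that all $N-k\geq5k^3$ indices $i>k$ are bad for some $\mathbf R$. Select witnesses for each of them, and form a graph on these indices by joining each $i$ to those of its witnesses that exceed $k$. Any $t$ vertices span at most $2t$ edges, so every subgraph has a vertex of degree at most $4$, and the graph is $5$-colorable. Hence there is a set $I$ of $k^3$ bad indices whose witnesses all lie outside $I$.

Now fix $\mathbf R$, a set $I$ of this size, and witnesses outside $I$, and condition on the vectors $z^t$ with $t\notin I$. Then $Q_j$ and $z^l$ in \eqref{eq:bad} are fixed. The events \eqref{eq:bad} for $i\in I$ are therefore independent, and by \eqref{eq:small} each has probability at most $2p$. There are at most $(N+1)^{3k^3}\leq N^{4k^3}$ choices for $I$ and the witnesses. Thus, the probability that all indices $i>k$ are bad for some $\mathbf R$ is at most
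\[
    (k\cdot N^4\cdot2p)^{k^3}=(2k^{-3})^{k^3}<\tfrac12.
\]
We may consequently fix a configuration that satisfies \eqref{eq:coherence}, and so (i), and in which every $\mathbf R\in\mathcal N^r$ has an index $i>k$ that is not bad.

To verify (ii), equip $\mathcal V$ with the norm $\|R\|=\max_l\|R(z^l)\|_Z$. Let $S_1,\ldots,S_r$ be an Auerbach basis of $\mathcal V$, padded with zeros if necessary. This means that $\|S_a\|\leq1$ and that every $R\in\mathcal V$ can be written as $\sum_a\alpha_aS_a$ with $|\alpha_a|\leq\|R\|$. Since $Z\subseteq\B_2^k$, there are $R_a\in\mathcal N$ that differ from $S_a$ by at most $k^{-4}$ at each of the points $0,e^1,\ldots,e^k$. As the maps are affine, they differ by at most $(1+2\sqrt k)k^{-4}$ on all of $\B_2^k$. Let $i>k$ be an index that is not bad for $(R_1,\ldots,R_r)$.

Take $R\in\mathcal V$ and $j\neq i$, and put $w=R(z^j)$. Since $Q_j$ annihilates each $R_a(z^j)$,
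\[
    |Q_jw|\leq r(1+2\sqrt k)k^{-4}\|R\|\leq\tfrac12k^{-2}\|R\|.
\]
Write $w=\sum_{l\geq1}c_lz^l$ with $\sum_l|c_l|=\|w\|_Z$. Then
\[
    \ip{Q_jw}{z^i}=c_i|Q_jz^i|^2+\sum_{l\neq i}c_l\ip{Q_jz^l}{z^i}.
\]
As $i$ is not bad, this gives $|c_i|\leq2|Q_jw|+2\mu\|w\|_Z$. Together with \eqref{eq:coherence}, we get
\[
    |\ip{w}{z^i}|\leq|c_i|+\mu\|w\|_Z\leq\eta\|w\|_Z+k^{-2}\|R\|.\qedhere
\]
\end{proof}

\section{The Distance of Bodies of Affine Maps}
\label{sec:maps}

We now prove Theorem~\ref{thm:phi}. The body $\Phi(L)$ will be cut out by many groups of constraints, each group describing a copy of $L$. For any position of $\Phi(K)$ and $\Phi(L)$, we find an $n$-dimensional affine subspace on which only one of these groups is active. On this subspace, the inclusions between $\Phi(K)$ and $\Phi(L)$ turn into inclusions between $K$ and $L$.

Write $m=n(k+1)+q$ with $0\leq q<n$, and put
\[
    \eta=\frac{1}{8D},\qquad r=2n^2.
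\]
If the constant in Theorem~\ref{thm:phi} is large enough, then Lemma~\ref{lem:config} applies to $k,r,\eta$, and moreover
\begin{equation}
\label{eq:klarge}
    k^2\geq32(n+1)^2D^2.
\end{equation}
Fix the points $z^0,\ldots,z^N$ and the body $Z$ given by the lemma.

Let $E$ be the $m$-dimensional space of pairs $\omega=(w,y)$, where $w\colon\R^k\to\R^n$ is affine and $y\in\R^q$. We write $\pi_j(\omega)=w(z^j)$ for $0\leq j\leq N$ and $\tau_p(\omega)=y_p$ for $1\leq p\leq q$. For $v\in\R^n$ and $u\in\R^k$, define two elements of $E$ by
\[
    \overline v=(z\mapsto v,\,0),\qquad v\otimes u=(z\mapsto\ip{u}{z}v,\,0).
\]
For a convex body $K\subseteq\R^n$, let
\[
    \Phi(K)=\{\omega\in E:\pi_j(\omega)\in K\text{ for all }j,\ |\tau_p(\omega)|\leq1\text{ for all }p\}.
\]
This set is bounded because $z^0,\ldots,z^k$ are affinely independent, and it contains a neighborhood of $\overline v$ for every $v\in\inter K$. So $\Phi(K)$ is a convex body. It is $0$-symmetric or a polytope whenever $K$ is. An affine bijection of $\R^n$ acts on $E$ by composition with $w$, so $\Phi$ is well defined on affine classes.

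\begin{proof}[Proof of Theorem~\ref{thm:phi}]
If $K\subseteq L\subseteq x+d(K-x)$ with $d\geq1$, then
\[
    \Phi(K)\subseteq\Phi(L)\subseteq\overline x+d(\Phi(K)-\overline x).
\]
This proves the upper bound. For the lower bound, let $d=\dbm(\Phi(K),\Phi(L))$. We may assume that $d\leq D$, and we have to show that $\dbm(K,L)\leq d$.

By John's theorem, we can translate the bodies so that both contain $0$ in the interior and satisfy $-K\subseteq nK$ and $-L\subseteq nL$. Then also $-\Phi(K)\subseteq n\Phi(K)$. Choose an affine bijection $A\colon E\to E$ and $\omega^*\in\Phi(K)$ with
\begin{equation}
\label{eq:chain}
    \Phi(K)\subseteq B:=A^{-1}(\Phi(L))\subseteq\omega^*+d(\Phi(K)-\omega^*).
\end{equation}

\textbf{Step 1.} \emph{The constraints of $B$.} The body $B$ is the set of points where all the affine functions
\[
    g_{j,f}(\omega)=1-\ip{f}{\pi_j(A\omega)}\quad(f\in L^\circ),
    \qquad
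    g_{p}^{\pm}(\omega)=1\pm\tau_p(A\omega)
\]
are non-negative. We call these functions the \emph{constraints}. Since $-L\subseteq nL$, every constraint $g$ satisfies $0\leq g\leq n+1$ on $B$. We claim that
\begin{equation}
\label{eq:slack}
    g(\overline c)\geq\frac{1}{4(n+1)D}\quad\text{for all }c\in\tfrac34K.
\end{equation}
Indeed, $g$ equals $1$ at the point $A^{-1}(0)\in B$. By \eqref{eq:chain}, this point is $\omega^*+d(\omega-\omega^*)$ for some $\omega\in\Phi(K)$. Hence $1=dg(\omega)-(d-1)g(\omega^*)\leq Dg(\omega)$. As $-\omega/n\in\Phi(K)$, we obtain
\[
    g(0)=\frac{g(\omega)+ng(-\omega/n)}{n+1}\geq\frac{1}{(n+1)D}.
\]
Finally, $g(\overline c)=\frac14g(0)+\frac34g(\frac43\overline c)\geq\frac14g(0)$, which proves \eqref{eq:slack}.

\textbf{Step 2.} \emph{The choice of an index.} Let $A_0$ be the linear part of $A$. For $v,f\in\R^n$ and $1\leq p\leq q$, define affine maps $R_{v,f},R'_{v,p}\colon\R^k\to\R^k$ by requiring for all $z,u\in\R^k$ that
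\[
    \ip{R_{v,f}(z)}{u}=\ip{f}{w(z)},\quad
    \ip{R'_{v,p}(z)}{u}=y_p,
    \quad\text{where }(w,y)=A_0(v\otimes u).
\]
The map $R_{v,f}$ depends bilinearly on $(v,f)$, and the constant map $R'_{v,p}$ depends linearly on $v$. So all these maps lie in a space $\mathcal V$ of dimension at most $n^2+nq\leq r$. Let $i\geq1$ be the index given for $\mathcal V$ by Lemma~\ref{lem:config}. Call a constraint \emph{secondary} if it is some $g_{j,f}$ with $j\neq i$ or some $g_p^\pm$.

We claim that if $c\in\frac34K$ and $c\pm v\in K$, then every secondary constraint $g$ satisfies
\begin{equation}
\label{eq:flat}
    |g(\overline c+v\otimes z^i)-g(\overline c)|\leq2\eta\,g(\overline c).
\end{equation}
For $u\in Z^\circ$, every $\pi_l(\overline c\pm v\otimes u)$ lies between $c-v$ and $c+v$. Hence $\overline c\pm v\otimes u\in\Phi(K)\subseteq B$, and for $f\in L^\circ$ and every $l$ we get
\[
    0\leq g_{l,f}(\overline c\pm v\otimes u)=g_{l,f}(\overline c)\mp\ip{R_{v,f}(z^l)}{u}.
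\]
Taking the supremum over $u$ gives $\|R_{v,f}(z^l)\|_Z\leq g_{l,f}(\overline c)\leq n+1$. For $g=g_{j,f}$ with $j\neq i$, Lemma~\ref{lem:config} now bounds the left-hand side of \eqref{eq:flat} by
\[
    |\ip{R_{v,f}(z^j)}{z^i}|\leq\eta\,g(\overline c)+(n+1)k^{-2}\leq2\eta\,g(\overline c),
\]
where the last step uses \eqref{eq:klarge} and \eqref{eq:slack}. For $g=g_p^\pm$, the same argument applies with the constant map $R'_{v,p}$ and $j=0$.

\textbf{Step 3.} \emph{The section.} Put $x^*=\pi_i(\omega^*)\in K$ and $x^0=\frac12x^*$. Define an affine map $\sigma\colon\R^n\to E$ by
\[
    \sigma(x)=\overline{x^0}+\frac{2\eta\,\overline{(x-x^0)}+(x-x^0)\otimes z^i}{1+2\eta}.
\]
We have $\pi_j(\sigma(x))=x^0+\varphi_j(x-x^0)$ with $\varphi_j=(2\eta+\ip{z^i}{z^j})/(1+2\eta)$. Here $\varphi_i=1$, and all $\varphi_j$ lie in $[0,1]$ by Lemma~\ref{lem:config}(i). Therefore,
\begin{equation}
\label{eq:section}
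    \pi_i(\sigma(x))=x\ \text{ for all }x\in\R^n,\qquad\sigma(K)\subseteq\Phi(K).
\end{equation}
Let $\Lambda=\frac{1+2\eta}{4\eta}=2D+\frac12$, and consider the closed convex sets
\[
    K_0=x^0+\Lambda(K-x^0),\quad
    K_1=\{x:\pi_i(A\sigma(x))\in L\},\quad
    K_2=x^*+d(K-x^*).
\]
By \eqref{eq:chain} and \eqref{eq:section}, we have $K\subseteq K_1$. It remains to prove that $K_1\subseteq K_2$. Indeed, $K_1$ is then non-empty and bounded, so the affine map $\pi_i\circ A\circ\sigma\colon\R^n\to\R^n$ is a bijection. Thus $K_1$ is an affine image of $L$, and $K\subseteq K_1\subseteq K_2$ gives $\dbm(K,L)\leq d$.

For $x\in K$, put $c=\frac12(x+x^0)\in\frac34K$ and $v=\frac12(x-x^0)$. Then $c\pm v\in K$ and
\[
    \sigma\left(x^0+\Lambda(x-x^0)\right)=\overline c+\frac{1}{2\eta}\,v\otimes z^i.
\]
By \eqref{eq:flat}, all secondary constraints are therefore non-negative on $\sigma(K_0)$. The remaining constraints are non-negative on $\sigma(K_1)$ by the definition of $K_1$. So $\sigma(K_0\cap K_1)\subseteq B$, and applying $\pi_i$ to \eqref{eq:chain} yields
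\begin{equation}
\label{eq:local}
    K_0\cap K_1\subseteq K_2.
\end{equation}
Moreover, $K_2\subseteq\inter K_0$. This is because $K_0+(\Lambda-1)x^0=\Lambda K$, whereas $\frac{\Lambda+1}{2}\geq d$ gives
\[
    K_2+(\Lambda-1)x^0=dK+\left(\tfrac{\Lambda+1}{2}-d\right)x^*\subseteq\tfrac{\Lambda+1}{2}K\subseteq\inter(\Lambda K).
\]
If $K_1$ contained a point outside $K_0$, then the segment from this point to $x^0\in K_0\cap K_1$ would meet the boundary of $K_0$ in a point of $K_1$. By \eqref{eq:local}, that boundary point would lie in $K_2\subseteq\inter K_0$, which is impossible. Hence $K_1\subseteq K_0$, and \eqref{eq:local} gives $K_1\subseteq K_2$.
\end{proof}

By Corollary~\ref{cor:equilateral} and \eqref{eq:bronstein}, an isometric embedding of $\BM_s^n$ into $\BM_s^m$ requires $m\geq n$. Our method does not reach the dimensions between $n$ and $n^3\log n$.

\begin{quest}
Does $\BM_s^n$ embed isometrically into $\BM_s^{n+1}$, or at least into $\BM_s^{m}$ for some $n<m\leq Cn$? Does $\BM^n$ embed isometrically into some symmetric compactum?
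\end{quest}

\section{The Distance of Smooth Perturbations of a Rigid Norm}
\label{sec:smooth}

In this section we prove Theorems~\ref{thm:smooth} and~\ref{thm:box} and Corollary~\ref{cor:equilateral}. For two norms on $\R^n$, the logarithm of the distortion of the identity map is the oscillation of the logarithm of their ratio (compare \cite{khare}). The task is to make the identity optimal. We do this by repeating one perturbation at many places on the sphere, so that any other map is worse to first order. This is in the spirit of the optimality conditions on contact points in \cite{gkader}. We begin with a standard construction.

\begin{lemma}
\label{lem:rigid}
For $n\geq2$, there is a norm $\|\cdot\|$ on $\R^n$ whose only linear isometries are $\pm I$ and whose square is smooth with positive definite Hessian on $\R^n\setminus\{0\}$.
\end{lemma}

\begin{proof}
Choose linearly independent and pairwise non-orthogonal unit vectors $u^1,\ldots,u^n$, none of which equals any $\pm e^j$. Let $h\geq0$ be a smooth even function on $\Sph^{n-1}$ that vanishes at $e^1,\ldots,e^n$ and whose only positive local maxima are $h(\pm u^a)=a$. Put $\|x\|=|x|e^{-\eps h(x/|x|)}$. For small $\eps>0$, the Hessian condition holds, so this is a norm. Its unit ball contains $\B_2^n$ and touches it at all $\pm e^j$, so $\B_2^n$ is its John ellipsoid. Every linear isometry is therefore orthogonal and preserves $h$. It maps each $u^a$ to $\pm u^a$, and all the signs agree because the vectors are non-orthogonal.
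\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Let $q=n-1$ and let $\|\cdot\|$ be the norm from Lemma~\ref{lem:rigid}. For a matrix $A$, write $|A|$ for its Euclidean operator norm, and for $x\in\Sph^{n-1}$ put
\[
    \ell_x(A)=\ip{\nabla\log\|x\|}{Ax}.
\]
If $\ell_x(A)$ has the same value $\gamma$ for all $x$, then $e^{t(A-\gamma I)}$ is an isometry for every $t\in\R$, which forces $A=\gamma I$. Thus $x\mapsto\ell_x(A)$ is non-constant for every traceless $A\neq0$. By compactness of the set of traceless matrices of norm one, there are $\kappa>0$ and non-empty open sets $O_1,\ldots,O_p\subseteq\Sph^{n-1}$ such that every traceless $A$ admits indices $a,b$ with
\begin{equation}
\label{eq:gain}
    \ell_x(A)-\ell_y(A)\geq\kappa|A|\quad\text{for all }x\in O_a,\ y\in O_b.
\end{equation}
Choose smooth charts $\chi_a^+,\chi_a^-\colon(-1,2)^q\to O_a$ such that their $2p$ images and the antipodes of these images are all pairwise disjoint.

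Let $c>0$ be small, in a way that depends only on the choices above. For $f\in\mathcal H^q$, define an even $0$-homogeneous function $F_f$ on $\R^n\setminus\{0\}$ by
\[
    F_f(\chi_a^\pm(\theta))=\pm\tfrac c2f(\theta)\quad\text{for }a=1,\ldots,p,
\]
and let it vanish in all directions not determined by this rule. Since $f$ and its first order derivatives are bounded by $1$, the function $F_f$ and its derivatives up to order two are $O(c)$ near $\Sph^{n-1}$. All implied constants are independent of $c$ and $f$. Hence $\|x\|_f=e^{F_f(x)}\|x\|$ is a norm for small $c$. Let $K_f$ be its unit ball.

Take $f,g\in\mathcal H^q$ and put $\delta=c\|f-g\|_\infty\leq2c$. As $|F_g-F_f|\leq\delta/2$, the identity map shows that $\log\dbm(K_f,K_g)\leq\delta$.

For the reverse inequality, we may assume by symmetry that $g(\theta)-f(\theta)=\|f-g\|_\infty$ for some $\theta\in[0,1]^q$. Let $T$ be an optimal operator, so that $\log\dbm(K_f,K_g)$ is the oscillation on $\Sph^{n-1}$ of
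\[
    G(x)=\log\|Tx\|_g-\log\|x\|_f.
\]
With respect to $\|\cdot\|$, the distortion of $T$ is at most $e^{4c}$. The only isometries are $\pm I$, so by compactness we can multiply $T$ by a non-zero scalar to get $T=I+A$ with $\tr A=0$ and $|A|\leq\eps(c)$. Here $\eps(c)\to0$ as $c\to0$, uniformly in $f$ and $g$. Taylor's formula gives
\[
    G(x)=F_g(x)-F_f(x)+\ell_x(A)+O\left((c+|A|)|A|\right).
\]
Choose $a,b$ as in \eqref{eq:gain}, and let $x=\chi_a^+(\theta)$ and $y=\chi_b^-(\theta)$. Then
\[
    G(x)-G(y)\geq\delta+\kappa|A|-O\left((c+\eps(c))|A|\right)\geq\delta,
\]
provided that $c$ is small enough. The theorem follows with $c_n=c$.
\end{proof}

For the next two proofs, let $q=n-1$ and fix a smooth function $\psi\colon\R^q\to[0,1]$ that is supported in $(0,1)^q$ and equals $1$ on $[\frac14,\frac34]^q$. For an axis-parallel cube $Q$ of side $t$, let $\psi_Q$ be the copy of $\psi$ translated and dilated to $Q$. Its second order derivatives are bounded by $\beta t^{-2}$, where $\beta$ depends only on $n$.

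\begin{proof}[Proof of Corollary~\ref{cor:equilateral}]
Put $\delta=\log(1+\eps)$ and $h=\lfloor\sqrt{c_n/(\beta\delta)}\rfloor$. Divide $[0,1]^q$ into $h^q$ cubes of side $1/h$. For every family $\mathcal Q$ of these cubes, the function $\frac{\delta}{c_n}\sum_{Q\in\mathcal Q}\psi_Q$ belongs to $\mathcal H^q$. Any two such functions are at uniform distance $\delta/c_n$. Theorem~\ref{thm:smooth} thus gives a $(1+\eps)$-equilateral set with $2^{h^q}$ elements, and $h$ is of order $\eps^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
(i) We realize the Fr\'echet embedding $x\mapsto\rho(x,\cdot)$ by smooth functions, using a Whitney-type sum of nested bumps. Assume that $M$ has diameter at most $1$, and choose $s<q/2$ larger than its upper box dimension. Fix $b\geq2$ with $4^q2^{q/2}b^{s-q/2}<1$. For $l\geq0$, let $M_l$ be a $b^{-l}$-net in $M$ with $O(b^{ls})$ points, where $M_0$ is a single point.

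Regard the disjoint union of the nets as a tree with root $o\in M_0$. Each $v\in M_l$ has \emph{level} $l(v)=l$, and for $l\geq1$ it has a parent $v'\in M_{l-1}$ with $\rho(v,v')\leq b^{1-l}$. Define
\[
    w_v=\sum_u4^{q(l(u)-l(v))}\left(\frac2b\right)^{l(u)q/2},
\]
where $u$ runs over $v$ and all its descendants. The sum is finite by the choice of $b$, and the weights of the children of $v$ add up to at most $4^{-q}w_v$.

Finitely many cubes of total volume at most $2^{-q}$ can be placed in a unit cube with disjoint interiors. To see this, round each side up to a power of $2$ and fill dyadic subcubes in decreasing order of size. We can therefore choose cubes $Q_v$ of volume $w_v$ such that the cubes of the children of $v$ have disjoint interiors and lie in the concentric cube of half the side of $Q_v$, on which $\psi_{Q_v}=1$. For $x\in M$, let
\[
    f_x=\rho(x,o)\psi_{Q_o}+\sum_{v\neq o}\left(\rho(x,v)-\rho(x,v')\right)\psi_{Q_v}.
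\]
The terms of level $l\geq1$ have disjoint supports and coefficients bounded by $b^{1-l}$, and their cubes have sides at least $(2/b)^{l/2}$. So their second order derivatives are bounded by $\beta b2^{-l}$. The series thus converges in $C^2$, with bounds independent of $x$.

At any point, the sum of the terms up to a given level is a convex combination of $0$ and the numbers $\rho(x,v)$, with coefficients that do not depend on $x$. Hence $\|f_x-f_y\|_\infty\leq\rho(x,y)$. At the center of $Q_v$, the sum up to level $l=l(v)$ equals $\rho(x,v)$, and the remaining terms contribute at most $2b^{-l}$. Choosing $v\in M_l$ with $\rho(x,v)\leq b^{-l}$ gives $\|f_x-f_y\|_\infty\geq\rho(x,y)-6b^{-l}$ for every $l$. So $\|f_x-f_y\|_\infty=\rho(x,y)$. After we identify $Q_o$ with $[0,1]^q$ by a homothety and multiply by any small enough constant, all $f_x$ lie in $\mathcal H^q$. It remains to apply Theorem~\ref{thm:smooth}.

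(ii) Let $N_j=\lceil2^{js}\rceil$. Turn each graph on $N_j$ labeled vertices into a metric space, with distance $2^{-j}$ between adjacent vertices and $2^{1-j}$ between other distinct vertices. By \eqref{eq:bronstein}, the compactum $\BM_s^n$ has a $\frac{2^{-j}}{5j}$-net $\mathcal N$ with
\[
    \log|\mathcal N|=O\left((j2^j)^{q/2}\right)=o(N_j).
\]
Suppose that a graph embeds isometrically after its metric is multiplied by some $\lambda\geq1/j$, and move the image of each vertex to a nearest point of $\mathcal N$. Every adjacent pair is then still strictly closer than every non-adjacent pair. So the graph is determined by the $N_j$ net points and its number of edges, and there are at most $N_j^2|\mathcal N|^{N_j}$ such graphs. For all $j$ larger than some $j_0$, this is less than $2^{N_j(N_j-1)/2}$. Hence some graph $G_j$ does not embed for any $\lambda\geq1/j$.

Let $M$ be the disjoint union of the spaces $G_j$ for $j>j_0$ and one further point $*$. Put each point of $G_j$ at distance $2^{1-j}$ from $*$ and from all points of $G_l$ with $l>j$. This is a compact metric space. It has a $2^{1-j}$-net with $1+\sum_{l<j}N_l=O(2^{js})$ points, so its upper box dimension is at most $s$. No rescaling of $M$ embeds, because every $\lambda>0$ satisfies $\lambda\geq1/j$ for large $j$.
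\end{proof}

\section{The Distance of Polytopes With Weighted Vertices}
\label{sec:weights}

It remains to prove Theorem~\ref{thm:cube}. We use random polytopes in the manner of \cite{gluskin,lrt}, but we draw the vertices as whole orthonormal bases. This lets us compare the trace and the determinant of an operator without loss.

\begin{lemma}
\label{lem:bases}
Let $r\geq2$, $N\geq1$, and $n\geq Cr\log(rN)$. There are finite sets $S_1,\ldots,S_{2N}\subseteq\Sph^{n-1}$ with the following property. For every orthogonal map $U$ and every index $a$, the set $S_a$ contains an orthonormal basis $z^1,\ldots,z^n$ such that
\[
    |\ip{Uz^j}{z}|\leq r^{-1/2}\quad\text{for all }j\text{ and all }z\in\bigcup_{b\neq a}S_b.
\]
\end{lemma}

\begin{proof}
Let $J=\lceil n^2\log_2(5\sqrt r)+\log_2(4N)\rceil$. Let each $S_a$ be the union of $J$ Haar-distributed orthonormal bases, all chosen independently. Take a $\frac{1}{2\sqrt r}$-net $\mathcal U$ in the orthogonal group, with respect to the operator norm, of size at most $(5\sqrt r)^{n^2}$. It suffices to obtain the stated property for all $U\in\mathcal U$ with the bound $\frac{1}{2\sqrt r}$.

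Fix $a$ and $U\in\mathcal U$, and condition on the sets $S_b$ with $b\neq a$. By \eqref{eq:cap}, each basis of $S_a$ violates the bound with probability at most
\[
    n\cdot2NJn\cdot2e^{-n/(8r)}.
\]
This is at most $\frac12$ if $C$ is large. Indeed, $J=O(n^3)$, and $u=n/r\geq C\log2$ satisfies $n^5N\leq u^5e^{5u/C}$. So all $J$ bases fail with probability at most $2^{-J}$. The union bound over $a$ and $U$ gives a total failure probability of at most $2N(5\sqrt r)^{n^2}2^{-J}\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube}]
For $t\in[0,\log r]^N$ and $a=1,\ldots,N$, put
\[
    \lambda_a(t)=\tfrac12t_a,\qquad\lambda_{N+a}(t)=\tfrac12(\log r-t_a).
\]
All these numbers lie in $[0,\frac12\log r]$. With the sets from Lemma~\ref{lem:bases}, define
\[
    K_t=\conv\left(\bigcup_{a=1}^{2N}\pm e^{\lambda_a(t)}S_a\right).
\]
Take $t,t'$ in the cube and let $\delta=\|t-t'\|_\infty$. Since $|\lambda_a(t)-\lambda_a(t')|\leq\delta/2$ for all $a$, we have $\dbm(K_t,K_{t'})\leq e^\delta$.

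Conversely, let $T$ be an invertible operator with $T(K_t)\subseteq\gamma K_{t'}$. Write $T=UP$ with $U$ orthogonal and $P$ positive definite. There is an index $a$ with $\lambda_a(t')-\lambda_a(t)=-\delta/2$. Let $z^1,\ldots,z^n\in S_a$ be the basis given by Lemma~\ref{lem:bases} for $U$ and $a$. Checking the generating points of $K_{t'}$, we see that
\[
    \max_{x\in K_{t'}}\ip{x}{Uz^j}\leq\max\left\{e^{\lambda_a(t')},\sqrt r\cdot r^{-1/2}\right\}=e^{\lambda_a(t')}.
\]
As $e^{\lambda_a(t)}Tz^j\in\gamma K_{t'}$, it follows that $\ip{Pz^j}{z^j}=\ip{Tz^j}{Uz^j}\leq\gamma e^{-\delta/2}$. By the inequality of arithmetic and geometric means,
\[
    |\det T|^{1/n}\leq\frac{\tr P}{n}\leq\gamma e^{-\delta/2}.
\]
In the same way, $T^{-1}(K_{t'})\subseteq\gamma'K_t$ implies $|\det T|^{-1/n}\leq\gamma'e^{-\delta/2}$. Multiplying the two estimates gives $\gamma\gamma'\geq e^\delta$, so $\dbm(K_t,K_{t'})=e^\delta$.
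\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If $(M,\rho)$ has $N$ points and diameter at most $\log r$, then $x\mapsto(\rho(x,y))_{y\in M}$ embeds it isometrically into $[0,\log r]^N$. This proves (i).

For (ii), let $C$ be the constant of Theorem~\ref{thm:cube} and put $N=\lfloor e^{n/(2Cr)}\rfloor$. If $c$ is small enough, then $r\leq cn/\log n$ implies $n\geq Cr\log(rN)$. The $2^N$ vertices of the cube then give the required $r$-equilateral set.

By \cite{pisier}, for every $\eps>0$ the compactum $\BM_s^n$ has an $\eps$-net with at most $\exp(\exp(C_\eps n))$ elements. This shows that (ii) is optimal for fixed $r$. For (i), consider the $N$-point metric spaces whose non-zero distances are $\frac12\log2$ or $\log2$, and take $\eps=\frac1{10}\log2$. If all of them embed into $\BM_s^n$, then the counting argument from the proof of Theorem~\ref{thm:box}(ii) gives
\[
    2^{N(N-1)/2}\leq N^2\exp\left(Ne^{C_\eps n}\right).
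\]
Hence $n\geq c\log N$.
\end{proof}

\end{document}
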